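\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,thm-restate,tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\textup{\textsc{Opt}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\prune}{prune}

\title{A 3.592-Approximation for Expanding Search\\ and Discounted Graph Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expanding search problem, in which a tree is grown from a root so as to minimize the weighted sum of the times at which the vertices are reached. It is the case $\alpha=0$ of discounted graph search, where traversing an edge again takes an $\alpha$-fraction of the time of the first traversal. The best ratio known for expanding search is $2\mathrm{e}+\eps\approx 5.44$, and the known ratio for discounted search drops to $3.59$ only at $\alpha=1$, which is the minimum latency problem. We close this gap with a deterministic polynomial-time $3.592$-approximation for all $\alpha\in[0,1]$ and arbitrary vertex weights. The algorithm extends to every $p$-norm of the latencies with a ratio independent of~$\alpha$, for instance $4.26$ for $p=2$. Its main ingredient is a tour that collects any prescribed weight, takes at most $2+\eps$ times the optimal time for that weight, and reaches each collected vertex within half of this bound on average over its two directions.
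\end{abstract}

\section{Introduction}

Expanding search models situations in which opening a connection is slow but using it afterwards is fast. Examples are restoring roads after a disaster (Averbakh and Pereira~\cite{AP12}) and digging the tunnels of a mine (Alpern and Lidbetter~\cite{AL13}). We work in the more general model of \emph{discounted graph search} of Griesbach, Hommelsheim, and Klimm~\cite{GHK26}. An instance consists of a connected simple graph $G=(V,E)$, a \emph{root} $r\in V$, positive integer \emph{edge costs} $c(e)$, non-negative integer \emph{vertex weights} $w(v)$, and a rational \emph{discount factor} $\alpha\in[0,1]$. We extend $c$ and $w$ additively to sets and subgraphs, and assume without loss of generality that $w(r)=0<w(V)$.

The first traversal of an edge $e$ takes time $c(e)$, and every later traversal takes time $\alpha c(e)$. Thus, a walk $W=(e_1,\dots,e_l)$ has \emph{duration}
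\begin{equation}\label{eq:duration}
c_\alpha(W)\coloneqq \alpha\sum_{i=1}^l c(e_i)+(1-\alpha)\,c(\{e_1,\dots,e_l\}).
\end{equation}
Durations are subadditive under concatenation and invariant under reversal. If $W$ starts in $r$, the \emph{latency} $L_W(v)$ is the duration of the shortest prefix of $W$ that visits~$v$. A \emph{search} is a walk from $r$ that visits all vertices of positive weight. For a fixed $p\ge1$, the task is to find a search minimizing
\[
\|W\|_p\coloneqq\Bigl(\sum_{v:\,w(v)>0}w(v)\,L_W(v)^p\Bigr)^{1/p}.
\]
For $p=1$, the case $\alpha=0$ is the \emph{expanding search problem}. The case $\alpha=1$ is \emph{pathwise search}, also called the minimum latency problem.

Pathwise search has had a $3.59$-approximation since the work of Chaudhuri et al.~\cite{CGRT03}. The best ratio known for expanding search is $2\mathrm{e}+\eps\approx5.44$ (Griesbach et al.~\cite{GHKS23}), and the ratio of~\cite{GHK26} interpolates between these two values. This leaves open whether the guarantee has to deteriorate when repeated traversals become cheaper.

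All three algorithms explore a sequence of growing trees, and the gap arises within a single tree. For $\alpha=1$, walking around the tree in a random direction reaches each vertex after at most half of the tour in expectation. For $\alpha=0$, this saving can disappear completely. Figure~\ref{fig:path} shows an example, and it also shows that a few edges outside the tree can bring the saving back. We prove that such edges can always be found, and that the tree can be made cheap enough to pay for them.

\begin{figure}[b]
\centering
\begin{tikzpicture}\small
\tikzset{dot/.style={circle,fill,inner sep=1.2pt}}
\node[dot,label=left:{$r$}] (r) at (0,0.8) {};
\node[dot,label=left:{$v$}] (v) at (0,0) {};
\foreach \x in {1,2,3,4} {\node[dot] at (\x,0.8) {}; \node[dot] at (\x,0) {};}
\draw (r) -- (4,0.8) -- node[right]{$T$} (4,0) -- (v);
\draw[dashed] (r) -- node[left]{$\chi$} (v);
\end{tikzpicture}
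\caption{For $\alpha=0$, the tour around the path $T$ has duration $c(T)$ and reaches $v$ at time $c(T)$ in both directions. With the dashed edge, the duration is $c(T)+\chi$, and the two latencies of every vertex add up to at most this value.\label{fig:path}}
\end{figure}

\subsection{Our Results}

Let $\mu_1=3.5911\ldots$ be the solution of $\mu\ln\mu=\mu+1$. This is the constant in the guarantee of Chaudhuri et al. Our main result attains it, up to $\eps$, for every discount factor.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
For $p=1$ and every fixed $\eps>0$, there is a deterministic polynomial-time $(\mu_1+\eps)$-approximation for discounted graph search with arbitrary $\alpha\in[0,1]$. In particular, expanding search has a $3.592$-approximation.
\end{restatable}

The same algorithm handles other norms. Define
\[
\mu_p\coloneqq\min_{\gamma>1}g_p(\gamma),\qquad\text{where}\quad g_p(\gamma)\coloneqq\frac{2}{\gamma-1}\left(\frac{\gamma^{2p}-1}{2p\ln\gamma}\right)^{1/p}.
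\]
This agrees with the definition of $\mu_1$ above.

\begin{restatable}{theorem}{thmnorm}\label{thm:norm}
For every fixed rational $p\ge1$ and fixed $\eps>0$, there is a deterministic polynomial-time $(\mu_p+\eps)$-approximation for discounted graph search with arbitrary $\alpha\in[0,1]$.
\end{restatable}

For general $p$ and unit weights, the algorithms of~\cite{GHK26} are randomized or pseudo-polynomial and have ratio
\[
\min_{\gamma>1}\frac{2(1+\alpha)}{\gamma-1}\left(\frac{\gamma^{2p}-\gamma^p}{p\ln\gamma}\right)^{1/p}.
\]
Since $(\gamma^{2p}-1)/2<\gamma^{2p}-\gamma^p$, this exceeds $(1+\alpha)\mu_p$ for all $\alpha$ and $p$. For $p=2$ it is about $5.64(1+\alpha)$, whereas $\mu_2\le g_2(2.8)<4.26$.

Both theorems rest on a result about a single tour, where a \emph{tour} is a closed walk starting in $r$. We call a tour $\Gamma$ with reversal $\Gamma^\rev$ \emph{$C$-reversible for} a set $Z\subseteq V$ if it visits all of $Z$ and
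\[
c_\alpha(\Gamma)\le C\qquad\text{and}\qquad L_\Gamma(v)+L_{\Gamma^\rev}(v)\le C\quad\text{for all }v\in Z.
\]
For a \emph{quota} $q\in\{1,\dots,w(V)\}$, let $\OPT(q)$ be the least duration of a walk from $r$ whose vertices have total weight at least $q$. Note that $1\le\OPT(q)\le2c(E)$.

\begin{restatable}{theorem}{thmtour}\label{thm:tour}
For every fixed $\eps>0$, there is a polynomial-time algorithm that, given a quota $q$, computes a set $Z$ with $w(Z)\ge q$ and a $C$-reversible tour for $Z$ with $C\le(2+\eps)\OPT(q)$. No factor below $2$ is possible, for any $\alpha$.
\end{restatable}

The starting point of the proof is an idea that Disser, Griesbach, Klimm, and Lutz~\cite{DGKL24} used for incremental prize-collecting Steiner trees. They observed that a tree can be treated almost like a divisible object if one may add a few edges whose cost is bounded by the eccentricity $\chi$ of the root. In particular, they use densities to extract a forest with few components and a nearly proportional share of the cost and the prize, and they reconnect each component at cost~$\chi$.

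In our setting $\chi$ may be as large as $t=\OPT(q)$. We therefore replace the root by a constant number of guessed \emph{portals}, which reduces the relevant eccentricity to $O(\eps^2t)$. We then use the idea twice: to interpolate between two trees so that the quota is met, and to close the long paths of a tree into cycles. The second use has a cost that does not vanish with $\eps$, namely the cost $s$ of a tree that connects the portals. Our main observation is that the same portals improve the primal-dual bound on the tree by exactly this amount. For $\alpha=0$, and up to $O(\eps t)$, the tree costs $2t-s$ and making it reversible costs~$s$.

Finally, we consider the \emph{randomized search ratio} of Angelopoulos et al.~\cite{ADL19}. Let $\alpha=0$, and let $d$ be the shortest-path metric of $G$. The search ratio of a random walk $W$ that starts in $r$ and visits all vertices is $\max_{v\ne r}\mathbb{E}[L_W(v)]/d(r,v)$, and the goal is to choose the distribution of $W$ so as to minimize it.

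\begin{restatable}{corollary}{corgame}\label{cor:game}
For every fixed $\eps>0$, a distribution whose search ratio is at most $\mu_1+\eps$ times the optimum can be computed in polynomial time.
\end{restatable}

\subsection{Related Work}

Expanding search is $\mathsf{NP}$-hard (Averbakh and Pereira~\cite{AP12}) and can be solved on trees by repeatedly choosing subtrees of maximum density (Alpern and Lidbetter~\cite{AL13}). Hermans et al.~\cite{HLM22} gave an $8$-approximation for general graphs. Griesbach et al.~\cite{GHKS23} lowered the ratio to $2\mathrm{e}$ for binary weights and to $2\mathrm{e}+\eps$ in general, and gave an approximation scheme for Euclidean instances. For $p=1$ and every fixed $\alpha$, general graphs admit no approximation scheme unless $\mathsf{P}=\mathsf{NP}$~\cite{GHKS23,GHK26}. The word ``reversible'' is borrowed from Alpern and Lidbetter~\cite{AL13}, who solved the expanding search game on $2$-edge-connected networks with searches that can be run backwards.

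For pathwise search, concatenating tours of geometrically growing length goes back to Blum et al.~\cite{BCC94}. The analysis with a random offset and random directions, and the constant $\mu_1$, are due to Goemans and Kleinberg~\cite{GK98}. Section~\ref{sec:scaling} follows their argument. Chaudhuri et al.~\cite{CGRT03} gained a factor of two by comparing the tree of the primal-dual algorithm of Goemans and Williamson~\cite{GW95} with an optimal \emph{path}. Our Lemmas~\ref{lem:net} and~\ref{lem:prune} extend this comparison from one path to a branching skeleton.

Farhadi et al.~\cite{FTT21,FMTT22} applied concatenation to $p$-norms for $\alpha=1$ and stated the ratios $5.65$ and later $4.27$ for $p=2$. As noted in~\cite{GHK26}, the argument of~\cite{FTT21} assumes that a tree no longer than the optimal path can be computed for \emph{every} quota, which is not known. A version with an extra factor $1+\eps$ is used by Chekuri et al.~\cite{CKP12}, who attribute it to~\cite{CGRT03}. Our proofs cover $\alpha=1$ without using either statement, but we claim new ratios only for $\alpha<1$.

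Several of our tools come from the $k$-MST problem. Arora and Karakostas~\cite{AK06} guess a constant number of vertices of the optimum and discard everything far from them. Garg~\cite{G05} passes between two primal-dual trees by single edge exchanges at a critical multiplier. Optimal pruning of the primal-dual tree was proposed by Johnson et al.~\cite{JMP00}. We also use parity correction by a matching, as in the algorithm of Christofides~\cite{C76}.

\section{Discounted Search Along Trees}\label{sec:trees}

This section shows how to interpolate between two similar trees and how to turn a tree into a reversible tour. Here and in Section~\ref{sec:pd}, we fix an integer $k\ge9$ and allow positive rational edge costs. Unless stated otherwise, the edges of a tree are arbitrary pairs of vertices, and their \emph{length} is their distance $d$ in $G$.

A \emph{net} is a pair $(K,\chi)$ with $r\in K\subseteq V$ and $\chi>0$ such that the pairs of $K$ at distance at most $\chi$ form a connected graph on $K$. The vertices of $K$ are the \emph{portals}. We write
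\[
U\coloneqq\{v\in V: d(v,K)\le\chi\}
\]
and call a tree $T$ with $K\subseteq V(T)\subseteq U$ a \emph{$K$-tree}. By definition, every set $Z$ with $K\subseteq Z\subseteq U$ has the following property:
\begin{equation}\label{eq:connect}
\text{the pairs $\{u,v\}$ with $u\in K$, $v\in Z$, and $d(u,v)\le\chi$ form a connected graph on $Z$.}
\end{equation}
Hence, a graph on $Z$ with $h$ components can be made connected by adding edges of total length at most $(h-1)\chi$.

The first lemma is a variant of the forest extraction lemma of Disser et al.~\cite{DGKL24}. It has an additive error in the length and none in the weight.

\begin{lemma}\label{lem:greedy}
Let $T$ be a tree with root $r_T$, edge lengths in $(0,\ell]$, and non-negative vertex weights with $w(r_T)=0$. For every rational $\theta\in[0,1]$, one can compute in polynomial time a forest $F\subseteq T$ that contains $r_T$, has at most $1+d(F)/\ell$ components, and satisfies
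\[
w(F)\ge\theta\,w(T)\qquad\text{and}\qquad d(F)\le\theta\,d(T)+3\ell.
\]
\end{lemma}
\begin{proof}
If $\theta\,w(T)=0$, the root alone suffices. Otherwise, we cut $T$ into edge-disjoint subtrees, called pieces. While the remaining tree has length at least $\ell$, choose a deepest vertex $v$ such that the subtree below $v$ has length at least $\ell$. A branch at $v$ consists of the edge to a child and the subtree below that child, so it has length less than $2\ell$. Collect branches at $v$ until their total length reaches $\ell$. They form a piece of length in $[\ell,3\ell)$, which we remove, keeping $v$. If edges remain at the end, they form a last piece, which contains $r_T$ and has length less than $\ell$.

Let the weight of a piece be the weight of its vertices other than its top vertex. These weights add up to $w(T)$. Sort the pieces by non-increasing ratio of weight to length, and let $F$ consist of $r_T$ and the shortest prefix of weight at least $\theta\,w(T)$. Every non-empty prefix has ratio at least $w(T)/d(T)$. Without its last piece, the chosen prefix has weight less than $\theta\,w(T)$ and hence length at most $\theta\,d(T)$. This gives the bound on $d(F)$. Every component of $F$ that avoids $r_T$ contains a piece of length at least $\ell$, which bounds the number of components.
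\end{proof}

Call two $K$-trees $T$ and $T'$ \emph{adjacent} if all their edges have length at most $2\chi$ and their intersection $(V(T)\cap V(T'),\,E(T)\cap E(T'))$ has at most two components. Any convex combination of adjacent trees is nearly matched by a single tree.

\begin{lemma}\label{lem:mix}
Let $T$ and $T'$ be adjacent $K$-trees, let $\theta\in[0,1]$ be rational, and let $A\coloneqq(1-\theta)d(T)+\theta\,d(T')$. One can compute in polynomial time a $K$-tree $\hat T$ with
\[
w(\hat T)\ge(1-\theta)w(T)+\theta\,w(T')\qquad\text{and}\qquad d(\hat T)\le\bigl(1+\tfrac1k\bigr)(A+6k\chi)+\chi.
\]
\end{lemma}
\begin{proof}
Let $F_0$ be the intersection of $T$ and $T'$, and let $I\supseteq K$ be its vertex set. Root $T$ at $r$, take the parent edge of every vertex in $V(T)\setminus I$, and identify $I$ to a single root of weight zero. This gives a tree $T_1$, whose edges keep their lengths. None of them belongs to $F_0$, so
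\[
d(F_0)+d(T_1)\le d(T)\qquad\text{and}\qquad w(I)+w(T_1)=w(T).
\]
Define $T_2$ from $T'$ in the same way. The non-root vertices of $T_1$ and $T_2$ are disjoint.

Apply Lemma~\ref{lem:greedy} with $\ell=k\chi$ to $T_1$ with fraction $1-\theta$ and to $T_2$ with fraction $\theta$. Undo the identification of $I$ in the two resulting forests, and let $F$ be their union with $F_0$. Then
\begin{align*}
w(F)&\ge w(I)+(1-\theta)w(T_1)+\theta\,w(T_2)=(1-\theta)w(T)+\theta\,w(T'),\\
d(F)&\le d(F_0)+(1-\theta)d(T_1)+\theta\,d(T_2)+6k\chi\le A+6k\chi.
\end{align*}
At most two components of $F$ meet $I$, and at most $d(F)/(k\chi)$ components do not. By~\eqref{eq:connect}, edges of total length at most $\chi+d(F)/k$ make $F$ connected. Any spanning tree of the resulting graph can serve as $\hat T$.
\end{proof}

We now address the obstacle of Figure~\ref{fig:path}. The long paths of a tree have few ends, and each end is close to a portal. They can therefore be closed into cycles for little more than the cost of connecting the portals.

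\begin{lemma}\label{lem:reverse}
Given a $K$-tree $T$, one can compute in polynomial time a tour in $G$ with the following property. For every connected subgraph $S$ of $G$ that contains $K$, the tour is $C$-reversible for $V(T)$ with
\[
C=(1+\alpha)d(T)+(1-\alpha)c(S)+2k\chi+d(T)/k.
\]
\end{lemma}
\begin{proof}
We first grow a subtree $T_0\subseteq T$, starting from $r$ alone. While some vertex has distance more than $d(T)/k$ from $T_0$, measured in $T$, add the path that joins it to $T_0$. These paths are edge-disjoint, so there are fewer than $k$ of them. Each changes the degree parity of two vertices. Thus, the set $Y$ of odd-degree vertices of $T_0$ has size at most $2k$.

Let $J$ be a perfect matching on $Y$ of minimum length. In a connected graph, any even set of vertices can be paired up by edge-disjoint paths. Applying this to $T_0$ gives $d(J)\le d(T_0)$. Applying it to $S$ together with an edge from each vertex of $Y\setminus K$ to its nearest portal gives $d(J)\le c(S)+2k\chi$. Therefore,
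\begin{equation}\label{eq:join}
d(J)-\alpha\,d(T_0)\le(1-\alpha)d(J)\le(1-\alpha)c(S)+2k\chi.
\end{equation}

The multigraph $T_0+J$ is connected and has even degrees. Take an Euler tour of it starting in $r$. Each component of $T-E(T_0)$ contains exactly one vertex of $T_0$. At one visit of that vertex, insert a depth-first traversal of the component. Finally, replace every edge by a shortest path in $G$, using the same path in both directions. Let $\Gamma$ be the resulting tour.

Consider a part of $\Gamma$ made of consecutive edges of this construction. Its duration is at most its \emph{charge}, defined as follows. Each edge $e$ of $T_0+J$ in the part is charged $d(e)$. Each edge $e$ of $T-E(T_0)$ is charged $d(e)$ if the part traverses it once, and $(1+\alpha)d(e)$ if the part traverses it twice. By~\eqref{eq:join}, the charge of the whole tour is
\[
C_0\coloneqq d(T_0)+d(J)+(1+\alpha)\bigl(d(T)-d(T_0)\bigr)\le(1+\alpha)d(T)+(1-\alpha)c(S)+2k\chi.
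\]

Now let $v\in V(T)$, and cut the tour into two parts at an occurrence of $v$ in the construction. The charges of the two parts bound $L_\Gamma(v)$ and $L_{\Gamma^\rev}(v)$, respectively. An edge $e$ of $T-E(T_0)$ has one traversal in each part exactly if it lies on the path in $T$ from $v$ to $T_0$. In that case, its total charge rises from $(1+\alpha)d(e)$ to $2d(e)$. All other charges are unchanged. The path has length at most $d(T)/k$, so $L_\Gamma(v)+L_{\Gamma^\rev}(v)\le C_0+d(T)/k$.
\end{proof}

\section{Discounted Search on General Graphs}

We first compute trees that are short enough to pay for the term $(1-\alpha)c(S)$ in Lemma~\ref{lem:reverse}. We then concatenate the resulting tours to a search, and we close with the application to search ratios.

\subsection{Adapting the Primal-Dual Algorithm}\label{sec:pd}

Fix a quota $q$, let $t\coloneqq\OPT(q)$, and let $W^*$ be a walk attaining this value. We subdivide every edge of $G$ into $k^2$ edges of equal cost and give the new vertices weight zero. Then $W^*$ still has duration $t$, and each of its edges costs at most $t/k^2$.

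A tour in the subdivided graph yields a tour in the original graph: list its visits to original vertices and delete immediate repetitions. For each edge of the new tour, the corresponding part of the old tour traverses all $k^2$ parts of that edge. So neither term of~\eqref{eq:duration} increases for any prefix or suffix delimited by an original vertex, and $C$-reversibility is preserved for the original vertices. For the rest of this subsection, $G$ denotes the subdivided graph.

Let $H$ be the subgraph formed by the vertices and edges of $W^*$. For a graph $F$ and a vertex set $X$, let $\delta_F(X)$ be the set of edges of $F$ with exactly one end in $X$. The next lemma is where the cost of connecting the portals is recovered.

\begin{lemma}\label{lem:net}
There are a net $(K,\chi)$, a tree $S\subseteq H$ containing $K$, and multiplicities $x\colon E(H)\to\{1,2\}$ with the following properties.
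\begin{enumerate}[(i)]
\item $|K|\le4k^2+4$ and $V(H)\subseteq U$. Moreover, $\chi\le2t/k^2$, and $\chi$ is the distance of some pair of vertices.
\item The value $B\coloneqq\sum_{e\in E(H)}x(e)c(e)$ satisfies $(1+\alpha)B+(1-\alpha)c(S)\le2t$.
\item If $X_1,\dots,X_m$ are disjoint vertex sets that all meet $V(H)$ and together cover $K$, then
\[
\sum_{i=1}^m x(\delta_H(X_i))\ge2(m-1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $c(H)\le t$, there is a closed walk from $r$ through all vertices of $H$ that stays in $H$ and has undiscounted cost at most $2t$. Mark $r$, follow this walk, and mark the current vertex whenever the cost since the previous mark is at least $t/k^2$. This creates at most $2k^2$ further marks. Consecutive marks have distance at most $2t/k^2$, and every vertex of $H$ has distance at most $t/k^2$ from a mark.

Let $z$ be the last vertex of $W^*$, let $P$ consist of $z$ and the marks, and let $S$ be an inclusion-wise minimal subtree of $H$ containing $P$. All leaves of $S$ lie in $P$, so at most $|P|$ vertices have degree three or more in $S$. Let $K$ consist of these vertices and $P$. Let $\chi$ be the largest distance between two vertices that does not exceed $2t/k^2$; it is positive because $H$ has an edge. Then $(K,\chi)$ is a net satisfying~(i).

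Let $O$ and $D$ be the sets of edges of $H$ that $W^*$ traverses an odd and an even number of times, respectively. Then $t\ge c(O)+(1+\alpha)c(D)$. Set $x(e)=2$ for $e\in D\setminus E(S)$ and $x(e)=1$ otherwise. With $s\coloneqq c(D\cap E(S))$, we have $B=c(O)+2c(D)-s$ and $c(S)\le c(O)+s$. Hence,
\[
(1+\alpha)B+(1-\alpha)c(S)\le2c(O)+2(1+\alpha)c(D)-2\alpha s\le2t,
\]
which is~(ii).

For~(iii), let $X_1,\dots,X_l$ be the sets that meet $V(S)$. A vertex of $S$ outside these sets is not a portal, so it has degree two in $S$. Thus, $S$ decomposes into edge-disjoint paths whose ends lie in $X_1\cup\dots\cup X_l$ and whose inner vertices do not. As $S$ is connected, at least $l-1$ of these paths join two different sets. Each such path has an edge in the cut of each of the two sets. It follows that $\sum_{i\le l}x(\delta_H(X_i))\ge2(l-1)$.

For $i>l$, the walk $W^*$ visits $X_i$ but starts and ends outside of it. So $\delta_H(X_i)$ is non-empty and contains an even number of edges of $O$. It contains no edge of $S$. Hence, it contains two edges of $O$ or an edge of $D\setminus E(S)$, and $x(\delta_H(X_i))\ge2$ in both cases.
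\end{proof}

We next describe the primal-dual algorithm of Goemans and Williamson~\cite{GW95} in the form that we need. Let $(K,\chi)$ be any net with $w(U)\ge q$, and let $\lambda\ge0$. Give each $v\in U\setminus K$ the potential $\pi(v)=\lambda w(v)$, and give each portal infinite potential. There is a variable $y_X$ for every $X\subseteq U$, initially zero. The \emph{load} of a pair $e\subseteq U$ is the sum of $y_X$ over the sets $X$ that contain exactly one end of $e$. The pair is \emph{tight} if its load equals $d(e)$. The \emph{slack} of a set $X$ is $\pi(X)-\sum_{X'\subseteq X}y_{X'}$.

A \emph{run} for $\lambda$ maintains a forest on $U$. Its components are called \emph{clusters}, and each is either active or inactive. Initially, all clusters are active singletons. A \emph{step} raises $y_X$ by a common amount $\Delta\ge0$ for all active clusters $X$, and then performs one of two \emph{events}:
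\begin{itemize}
\item a tight pair joining two clusters is added to the forest, and the merged cluster is active; or
\item an active cluster of slack zero becomes inactive.
\end{itemize}
At all times, no load may exceed the length of its pair, and no cluster may have negative slack. Ties are broken arbitrarily, and the run stops as soon as the forest is a spanning tree of $U$.

Clusters containing a portal are always active. Hence, a run exists, has at most $3|U|$ steps, and can be computed in polynomial time. We view each raise as a continuous process that takes time $\Delta$.

\begin{lemma}\label{lem:unique}
All runs for the same $\lambda$ end with the same vector $y$. Every pair that is tight for this vector has length at most $2\chi$.
\end{lemma}
\begin{proof}
Consider a moment at which a run is about to raise $y$ for a positive amount of time. We claim that the active clusters are exactly the components of positive slack in the graph of tight pairs. An active cluster is connected by tight pairs. As it is about to be raised, it has positive slack and no tight pair leaves it. Every other component is a union of inactive clusters. It has slack zero, because each set with $y_X>0$ lies inside a cluster. This proves the claim.

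Thus, the current vector $y$ determines which variables are raised next. It also determines whether any are raised. Indeed, if the graph of tight pairs is disconnected, the run cannot finish without raising $y$. If it is connected, a further raise is impossible, since by the claim the cluster of $r$ would be all of $U$. Hence, $y$ evolves identically in all runs.

Let $\tau$ be the total time of a run, and suppose that $\tau>0$. During the last step with $\Delta>0$ there are at least two clusters. By~\eqref{eq:connect}, a portal $u$ and a vertex $v$ with $d(u,v)\le\chi$ then lie in different clusters. Up to that point, the cluster of $u$ was always active and never contained $v$. So the load of $\{u,v\}$ is at least $\tau$, and $\tau\le\chi$. Every load is at most $2\tau$, which gives the second statement.
\end{proof}

Call a spanning tree $M$ of $U$ \emph{admissible} for $\lambda$ if, for this vector $y$, all edges of $M$ are tight and every set $X$ with $y_X>0$ induces a connected subgraph of $M$. The tree of every run is admissible.

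\begin{lemma}\label{lem:prune}
Suppose that $(K,\chi)$ is the net of Lemma~\ref{lem:net}. Then every tree $M$ that is admissible for $\lambda$ contains a $K$-tree $T$ with
\[
d(T)-2\lambda\,w(T)\le B-2\lambda q.
\]
\end{lemma}
\begin{proof}
Fix a run for $\lambda$ with total time $\tau$, and let $\mathcal L$ consist of all singletons and all sets with $y_X>0$. This family is laminar. Each of its members has been a cluster, has non-negative final slack, and is connected in $M$. Call a member \emph{exhausted} if its final slack is zero. Exhausted sets contain no portal.

Start with $T=M$. While some exhausted set $X$ has $|\delta_T(X)|=1$, delete the vertices of $X$ from $T$. The result is a $K$-tree. The set $U\setminus V(T)$ is a union of exhausted sets, and by laminarity it is a disjoint union of such sets. This gives the first of the inequalities
\begin{equation}\label{eq:outside}
\sum_{X:\,X\cap V(T)=\emptyset}y_X\ge\lambda\,w(U\setminus V(T))\qquad\text{and}\qquad\sum_{X:\,X\cap V(H)=\emptyset}y_X\le\lambda\,w(U\setminus V(H)).
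\end{equation}
The second holds because the maximal members of $\mathcal L$ that avoid $V(H)\supseteq K$ are disjoint and have non-negative slack.

Consider a step with $\Delta>0$. Partition $U$ into the active clusters and, inside each inactive cluster, the maximal members of $\mathcal L$ contained in it. All parts belong to $\mathcal L$. The slacks of the parts inside an inactive cluster add up to the slack of that cluster, which is zero and does not change later. So these parts are exhausted.

Each part that meets $T$ induces a connected subgraph of $T$, as the intersection of two subtrees of $M$. Contracting these parts therefore turns $T$ into a tree. It has an active node, namely the one containing $r$. By the pruning rule, all nodes that are not active have degree at least two. Let $a_T$ and $a_H$ be the numbers of active clusters that meet $T$ and $H$, respectively. We get
\[
\sum_{X\text{ active}}|\delta_T(X)|\le2(a_T-1)\qquad\text{and}\qquad\sum_{X\text{ active}}x(\delta_H(X))\ge2(a_H-1).
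\]
The second inequality is Lemma~\ref{lem:net}(iii), which applies because the active clusters cover $K$.

Multiply both inequalities by $\Delta$ and sum over all steps. The edges of $T$ are tight, and each edge $e$ of $H$ has load at most $d(e)\le c(e)$. Hence,
\[
d(T)\le2\sum_{X:\,X\cap V(T)\ne\emptyset}y_X-2\tau\qquad\text{and}\qquad B\ge2\sum_{X:\,X\cap V(H)\ne\emptyset}y_X-2\tau.
\]
Subtracting and using~\eqref{eq:outside} gives $d(T)-B\le2\lambda\bigl(w(T)-w(H)\bigr)$. The lemma follows from $w(H)\ge q$.
\end{proof}

As $\lambda$ varies, the weight of the tree may jump over the quota. We bridge such a jump by exchanging one edge at a time.

\begin{lemma}\label{lem:adjacent}
Given a net $(K,\chi)$ with $w(U)\ge q$, one can compute in polynomial time adjacent $K$-trees $T,T'$ and a rational $\theta\in[0,1]$ with $(1-\theta)w(T)+\theta\,w(T')\ge q$. For the net of Lemma~\ref{lem:net}, they also satisfy
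\[
(1-\theta)d(T)+\theta\,d(T')\le B+\chi.
\]
\end{lemma}
\begin{proof}
For a spanning tree $M$ of $U$, let $\prune(M,\lambda)$ be a $K$-tree $T\subseteq M$ that minimizes $d(T)-2\lambda w(T)$. It can be computed by bottom-up dynamic programming. Let $M_\lambda$ be the tree of a run for $\lambda$, and let $T_\lambda\coloneqq\prune(M_\lambda,\lambda)$.

If $w(T_0)\ge q$, we return $T=T'=T_0$, and the claims follow from Lemmas~\ref{lem:unique} and~\ref{lem:prune}. Assume that $w(T_0)<q$. For $\lambda=|U|\max_{u,v}d(u,v)$ we have $d(M_\lambda)<2\lambda$, so the integrality of the weights gives $w(T_\lambda)=w(U)\ge q$. Bisection therefore yields multipliers $\lambda^-<\lambda^+$ with
\[
w(T_{\lambda^-})<q\le w(T_{\lambda^+})\qquad\text{and}\qquad\lambda^+-\lambda^-<\eta,
\]
where we choose $\eta$ next. This does not require $w(T_\lambda)$ to be monotone.

\emph{A common multiplier.} Fix a sequence of events. It determines the active clusters of every step, so each $y_X$ is a sum of step lengths $\Delta_i$. The sequence is a run for $\lambda$ with these step lengths if and only if the following conditions hold:
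\begin{itemize}
\item $\lambda$ and all $\Delta_i$ are non-negative;
\item the final load of each pair is at most its length, with equality for the added pairs;
\item the final slack of each cluster without a portal is non-negative, with equality for the deactivated ones.
\end{itemize}
These are linear constraints in $\lambda$ and the $\Delta_i$, and their encoding length is bounded by a polynomial that does not depend on the sequence. The feasible values of $\lambda$ thus form a closed interval. Its finite endpoints are optimal values of linear programs. So they are rationals with denominator at most a computable bound $N$ of polynomial encoding length~\cite[Chapter~10]{S86}.

Set $\eta\coloneqq\min\{N^{-2},\,\chi/(2w(V))\}$. The bisection then takes polynomially many iterations. Let $I^-\ni\lambda^-$ and $I^+\ni\lambda^+$ be the intervals of the two runs that produced $M_{\lambda^-}$ and $M_{\lambda^+}$. If $\sup I^-<\inf I^+$, these two endpoints would lie in $[\lambda^-,\lambda^+]$ and differ by at least $N^{-2}$, which is impossible. Hence, some $\lambda^*\in[\lambda^-,\lambda^+]$ lies in both intervals, and both trees are admissible for $\lambda^*$. The algorithm does not need to know~$\lambda^*$.

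\emph{Exchanging edges.} Let $M\ne M'$ be admissible for $\lambda^*$, and let $f\in E(M')\setminus E(M)$. The cycle in $M+f$ has an edge $e\ne f$ between the two components of $M'-f$. Then $e\notin E(M')$, and both $M-e+f$ and $M'-f+e$ are spanning trees of tight pairs. Let $y_X>0$. The two new trees together have as many edges inside $X$ as $M$ and $M'$ together, namely $2(|X|-1)$. Neither has more than $|X|-1$, so $X$ is connected in both. Thus, $M-e+f$ is admissible for $\lambda^*$.

Repeating this, we compute trees $M_{\lambda^-}=M^{(0)},M^{(1)},\dots,M^{(l)}=M_{\lambda^+}$ with $l<|U|$. All are admissible for $\lambda^*$, and consecutive ones differ by one exchange. The sequence
\[
T_{\lambda^-},\ \prune(M^{(0)},\lambda^+),\ \prune(M^{(1)},\lambda^+),\ \dots,\ \prune(M^{(l)},\lambda^+)=T_{\lambda^+}
\]
contains consecutive trees $T,T'$ with $w(T)<q\le w(T')$. Choose $\theta$ with $(1-\theta)w(T)+\theta\,w(T')=q$.

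By Lemma~\ref{lem:unique}, the edges of $T$ and $T'$ have length at most $2\chi$. The two spanning trees from which they were pruned intersect in a spanning forest with at most two components. Within each component, $T$ and $T'$ restrict to possibly empty subtrees, and the intersection of two subtrees is connected or empty. So $T$ and $T'$ are adjacent.

\emph{The length bound.} Suppose that the net is the one of Lemma~\ref{lem:net}. We have $T=\prune(M,\lambda)$ for some $M$ that is admissible for $\lambda^*$ and some $\lambda$ with $|\lambda-\lambda^*|<\eta$. Let $T^*\subseteq M$ be the tree that Lemma~\ref{lem:prune} provides for $\lambda^*$. The optimality of $T$ for $\lambda$ gives
\[
d(T)-2\lambda^*w(T)\le d(T^*)-2\lambda^*w(T^*)+2(\lambda-\lambda^*)\bigl(w(T)-w(T^*)\bigr)\le B-2\lambda^*q+\chi.
\]
The same bound holds for $T'$. When we combine the two bounds with coefficients $1-\theta$ and $\theta$, the terms containing $\lambda^*$ cancel, and the claim follows.
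\end{proof}

Algorithm~\ref{alg:tour} tries all small nets and combines the preceding lemmas.

\begin{algorithm}[ht]
\caption{Computing a reversible tour for a quota $q$}\label{alg:tour}
\begin{algorithmic}[1]
\State subdivide every edge into $k^2$ edges of equal cost
\For{every net $(K,\chi)$ with $|K|\le4k^2+4$, $\chi\in\{d(u,v):u,v\in V\}$, and $w(U)\ge q$}
\State compute $T$, $T'$, and $\theta$ by Lemma~\ref{lem:adjacent}
\State combine them to a tree $\hat T$ by Lemma~\ref{lem:mix}
\State turn $\hat T$ into a tour $\Gamma$ by Lemma~\ref{lem:reverse}
\State compute the least $C$ such that $\Gamma$ is $C$-reversible for $Z=V(\hat T)$
\EndFor
\State \Return the triple $(\Gamma,Z,C)$ with the least $C$, mapped back to the original graph
\end{algorithmic}
\end{algorithm}

\thmtour*
\begin{proof}
Run Algorithm~\ref{alg:tour} with $k=\max\{9,\lceil40/\eps\rceil\}$. There are $(k^2|E|)^{O(k^2)}$ nets to try, and each takes polynomial time and yields a set of weight at least $q$. The net of Lemma~\ref{lem:net} is among them. For this net we have $k\chi\le2t/k$ and $B\le2t$. Lemmas~\ref{lem:adjacent} and~\ref{lem:mix}, together with $k\ge9$, give
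\[
d(\hat T)\le\bigl(1+\tfrac1k\bigr)\bigl(B+(6k+1)\chi\bigr)+\chi\le\bigl(1+\tfrac1k\bigr)B+7k\chi\le B+\frac{16t}{k}\le4t.
\]
By Lemma~\ref{lem:reverse} and Lemma~\ref{lem:net}(ii),
\[
C\le(1+\alpha)B+(1-\alpha)c(S)+\frac{32t}{k}+\frac{4t}{k}+\frac{4t}{k}\le\Bigl(2+\frac{40}{k}\Bigr)t\le(2+\eps)t.
\]

For the lower bound, let $G$ be a single edge $\{r,v\}$ of cost $1$ with $w(v)=q=1$. Then $\OPT(q)=1$, and every tour that visits $v$ reaches it at time $1$ in both directions.
\end{proof}

\subsection{A Capacity-Scaling Algorithm}\label{sec:scaling}

With reversible tours at hand, the analysis of Goemans and Kleinberg~\cite{GK98} applies to every discount factor. Fix a rational $\rho>1$. We first pass from quotas to budgets.

\begin{corollary}\label{cor:budget}
Given a budget $b>0$, one can compute in polynomial time a set $Z$ and a $2\rho b$-reversible tour for $Z$ such that $w(Z)\ge q$ for every quota $q$ with $\OPT(q)\le b$.
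\end{corollary}
\begin{proof}
Call a quota accepted if the algorithm of Theorem~\ref{thm:tour}, run with $2+\eps=2\rho$, returns $C\le2\rho b$. Otherwise, call it rejected; in that case $\OPT(q)>b$. We regard $0$ as accepted, with the empty tour, and $w(V)+1$ as rejected. Bisection finds an accepted value $q_0$ such that $q_0+1$ is rejected. Since $\OPT$ is non-decreasing, every quota with $\OPT(q)\le b$ is at most $q_0$. We return the set and the tour for $q_0$.
\end{proof}

Fix an integer $m\ge1$ and let $\gamma\coloneqq\rho^m$. Algorithm~\ref{alg:scale} uses budgets that grow by the factor $\gamma$ and tries $m$ offsets for them.

\begin{algorithm}[ht]
\caption{Capacity scaling with reversible tours}\label{alg:scale}
\begin{algorithmic}[1]
\For{$j=0,\dots,m-1$}
\State let $W_j$ be the empty walk and set $i\gets0$
\While{$w(\bigcup_{h<i}Z_h)<w(V)$}
\State $b_i\gets\rho^j\gamma^i$ and $a_i\gets2\rho b_i/(\gamma-1)$
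\State compute a set $Z_i$ and a tour $\Gamma_i$ for the budget $b_i$ by Corollary~\ref{cor:budget}
\State $N_i\gets Z_i\setminus\bigcup_{h<i}Z_h$
\State append to $W_j$ the tour $\Gamma\in\{\Gamma_i,\Gamma_i^\rev\}$ that minimizes $\sum_{v\in N_i}w(v)(a_i+L_\Gamma(v))^p$
\State $i\gets i+1$
\EndWhile
\EndFor
\State \Return the search $W_j$ that minimizes $\|W_j\|_p$
\end{algorithmic}
\end{algorithm}

\thmnorm*
\begin{proof}
The inner loop ends at the latest when $b_i\ge2c(E)$, so the algorithm runs in polynomial time. Every search $W$ needs time at least $\OPT(q)$ to collect its $q$-th unit of weight. Hence,
\begin{equation}\label{eq:lower}
\|W\|_p^p\ge\sum_{q=1}^{w(V)}\OPT(q)^p.
\end{equation}

Fix an offset $j$. The tours before $\Gamma_i$ have total duration at most $\sum_{h<i}2\rho b_h\le a_i$. For $v\in N_i$, the latencies in $\Gamma_i$ and $\Gamma_i^\rev$ are non-negative and add up to at most $2\rho b_i$. By convexity and monotonicity of the $p$-th power,
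\[
\bigl(a_i+L_{\Gamma_i}(v)\bigr)^p+\bigl(a_i+L_{\Gamma_i^\rev}(v)\bigr)^p\le a_i^p+(a_i+2\rho b_i)^p=(1+\gamma^p)\,a_i^p.
\]
The chosen direction is at least as good as the average of the two. Let $i(q)$ be the first index with $w(Z_0\cup\dots\cup Z_{i(q)})\ge q$. Then
\begin{equation}\label{eq:upper}
\|W_j\|_p^p\le\frac{1+\gamma^p}{2}\sum_i w(N_i)\,a_i^p=\frac{1+\gamma^p}{2}\Bigl(\frac{2\rho}{\gamma-1}\Bigr)^p\sum_{q=1}^{w(V)}b_{i(q)}^p.
\end{equation}

By Corollary~\ref{cor:budget}, $b_{i(q)}$ is at most the smallest number $\rho^j\gamma^i$ with $i\ge0$ that is at least $\OPT(q)$. Let $u\ge0$ be the integer with $\rho^{u-1}<\OPT(q)\le\rho^u$. As $j$ ranges over all offsets, that smallest number takes each of the values $\rho^u,\dots,\rho^{u+m-1}$ once. So the average of $b_{i(q)}^p$ over the offsets is at most
\[
\frac{\rho^{up}(\gamma^p-1)}{m(\rho^p-1)}\le\rho^p\,\frac{\gamma^p-1}{p\ln\gamma}\,\OPT(q)^p,
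\]
where we used $m(\rho^p-1)\ge mp\ln\rho=p\ln\gamma$.

Averaging~\eqref{eq:upper} over $j$ and comparing with~\eqref{eq:lower} shows that the returned search is within a factor $\rho^2g_p(\gamma)$ of the optimum. The function $g_p$ is continuous and tends to infinity at both ends of $(1,\infty)$, so it has a minimizer. Choose $m$ such that $\gamma$ is within a factor $\rho$ of this minimizer. Then $\rho^2g_p(\gamma)$ tends to $\mu_p$ as $\rho\to1$. If $p$ is not an integer, the two minimizations in the algorithm are carried out up to an arbitrarily small constant relative error, which is absorbed in $\eps$.
\end{proof}

Our main result is the case $p=1$.

\thmmain*
\begin{proof}
We have $g_1(\gamma)=(\gamma+1)/\ln\gamma$. Its derivative vanishes exactly when $\gamma\ln\gamma=\gamma+1$, and at that point $g_1(\gamma)=\gamma=3.5911\ldots$. The claim now follows from Theorem~\ref{thm:norm}.

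Expanding search is usually stated for sequences of edges in which every prefix is a tree containing~$r$. For $\alpha=0$, such a sequence can be followed by a walk with the same latencies, since moving inside the current tree is free. Conversely, the edges through which a walk first enters its vertices form such a sequence, and no latency increases. The two formulations are therefore equivalent.
\end{proof}

The running time is dominated by the enumeration of nets, which contributes a factor $(|E|/\eps)^{O(1/\eps^2)}$. We do not know whether this enumeration can be avoided. Also, while the factor $2$ in Theorem~\ref{thm:tour} is optimal, we do not claim that $\mu_1$ is the best possible ratio for expanding search.

\subsection{The Randomized Search Ratio of General Graphs}

We use the following result of Hellerstein et al.~\cite[Theorem~1]{HLP19}. Consider a zero-sum game in which the maximizer has $n$ pure strategies, the pure strategies of the minimizer have polynomial encoding length, and the payoffs are efficiently computable positive integers of value at most $R$. Suppose that a $\beta$-approximate best response of the minimizer to any mixed strategy can be found in polynomial time. Then a mixed strategy that limits the expected payoff to $\beta$ times the value of the game can be found in time polynomial in $n$ and $\log R$.

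\corgame*
\begin{proof}
Let the maximizer choose a vertex $v\ne r$, and let the minimizer choose an expanding search $W$ of the whole graph, given as a sequence of $|V|-1$ edges. The payoff is $L_W(v)/d(r,v)$. The value of this game is the optimal search ratio. Multiplying all payoffs by $\prod_{v\ne r}d(r,v)$ makes them positive integers of polynomial encoding length.

A best response to a mixed strategy $(\xi_v)_{v\ne r}$ is an optimal expanding search for the weights $\xi_v/d(r,v)$. We scale these weights to integers, apply Theorem~\ref{thm:main}, and append any unvisited vertices of weight zero. This is a $(\mu_1+\eps)$-approximate best response, so the result of Hellerstein et al.\ applies.
\end{proof}

\end{document}
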